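\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bone}{\mathbf{1}}
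\newcommand{\eps}{\varepsilon}
\newcommand{\defn}[1]{\emph{#1}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Perm}{\underline{Perm}}
\DeclareMathOperator{\AUT}{\mathtt{Aut}}
\DeclareMathOperator{\CYC}{\mathtt{Cyc}}

\title{Semi-simple realizations of measures on distal classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A measure on a Fra\"iss\'e class defines a rigid tensor category, and a basic problem is to map this category faithfully to a pre-Tannakian one. The general theory of Harman and Snowden does this for quasi-regular measures. For distal classes we remove the regularity hypothesis on the measure, and replace it with a condition on the class alone. If the class can be covered by one that has a regular measure, and its automorphism groups are bounded, then in good characteristic \emph{every} measure gives a category with a faithful functor to a semi-simple pre-Tannakian category. No classification of measures is needed. This applies to all measures on $s$-dimensional permutations, on colored orders and boron trees, and on their joins. In good positive characteristic, we also show that either all measures on a distal class with bounded automorphism groups have this property, or none does.
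\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

Fix a Fra\"iss\'e class $\fF$, with limit $\Omega$ and automorphism group $G$. Harman and Snowden \cite{HS} attach a rigid tensor category $\Perm(G,\mu)$ to each measure $\mu$ on $\fF$. This category is not abelian in general, and one wants to pass from it to a pre-Tannakian category. Two of the four measures on total orders show what can happen:
\begin{enumerate}[(a)]
\item The first measure is regular, i.e., its values are units. The Karoubi envelope of $\Perm(G,\mu)$ is already semi-simple; it is the Delannoy category.
\item The second measure is not regular, even after restriction to an open subgroup, and the general theory produces no pre-Tannakian category from it. Nonetheless, $\Perm(G,\mu)$ has a faithful functor to the Delannoy category, and another to a new pre-Tannakian category; see \cite{CS}.
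\end{enumerate}
Nekrasov and Snowden \cite{NS} proved that a distal class with bounded automorphism groups has finitely many measures. There can be many of them, they can rarely be listed, and typically at most one is regular. So (b) is the usual situation, and it is natural to ask whether all these measures have anything to do with pre-Tannakian categories.

We show that they do, under a hypothesis that does not involve the measure. Call $\mu$ \defn{realizable} if there is a faithful tensor functor from $\Perm(G,\mu)$ to a semi-simple pre-Tannakian category. Our hypothesis holds for every family of examples in \cite[\S 1.3]{NS}, and so all the measures counted there are realizable.

\subsection{Results} \label{ss:results}

The hypothesis is phrased as follows.

\begin{definition} \label{defn:cover}
Let $\fE$ be a Fra\"iss\'e class, with limit $\Lambda$ and automorphism group $\Gamma$. We say that $\fE$ \defn{covers} $\fF$ if there is a finite disjoint union $I$ of $\Gamma$-orbits on powers of $\Lambda$, and a function $f \colon I \to \Omega$, such that for every $n$:
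\begin{enumerate}[(a)]
\item $f$ maps each $\Gamma$-orbit on $I^n$ into a single $G$-orbit on $\Omega^n$, and
\item every $G$-orbit on $\Omega^n$ meets $f(I)^n$.
\end{enumerate}
A \defn{model} of $\fF$ over a ring $R$ is such a cover together with a regular $R$-valued measure on $\fE$. The model is \defn{ordered} if $\Gamma$ preserves a total order on $\Lambda$.
\end{definition}

For instance, $\fE$ covers $\fF$ if $\Omega$ is interpretable in $\Lambda$ without parameters. The notion is much weaker than this, since $f$ need not be surjective. No compatibility is required between the measure on $\fE$ and any measure on $\fF$.

Write $\AUT(m)$ for the condition that $\#\Aut(X)$ divides a power of $m$ for all $X \in \fF$. Our main theorem is the following.

\begin{theorem} \label{mainthm}
Let $\fF$ be a distal class and let $k$ be a field.
\begin{enumerate}[(a)]
\item Suppose that $\AUT(m)$ holds, that $m$ is invertible in $k$, and that $\fF$ has a model over $\bZ[1/m]$. Then every $k$-valued measure on $\fF$ is realizable.
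\item Suppose that $k$ has positive characteristic and that $\fF$ has an ordered model over $\bZ$. Then every $k$-valued measure for the group $G$ is realizable.
\end{enumerate}
\end{theorem}

Part (b) needs no bound on automorphism groups. There the measure is defined on all smooth $G$-sets, rather than only on orbits in powers of $\Omega$ (see \S \ref{ss:meas}).

The proof uses only a linear shadow of the model, which we call a \defn{weight system} (Definition~\ref{defn:weight}). A realization of any one measure also yields a weight system. This gives a criterion that is both necessary and sufficient.

\begin{theorem} \label{allthm}
Let $\fF$ be a distal class satisfying $\AUT(m)$, and let $k$ be a field of characteristic $p>0$ with $p \nmid m$. A $k$-valued measure on $\fF$ is realizable if and only if $\fF$ has a weight system over $k$. In particular, if one such measure is realizable then all of them are.
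\end{theorem}

Finally, models are plentiful. A member of the \defn{join} of several classes is a finite set with one structure from each class, with no condition relating them.

\begin{theorem} \label{modelthm}
Suppose $\fF$ is covered by a finite join in which each factor is the class of total orders, of $s$-colored sets, of planar trees, or of planar binary trees. Then $\fF$ has an ordered model over $\bZ$.
\end{theorem}

\subsection{Examples} \label{ss:ex}

Details for the following are in \S \ref{ss:ex-details}.

(a) Every measure on the class of $s$-dimensional permutations, over any field, is realizable. For $s=2$ there are 37 measures. For general $s$, the bound in \cite{NS} on their number is roughly $\exp(\exp(s^2 \log s))$.

(b) All $(2s+2)^s$ measures on $s$-colored total orders are realizable, over any field.

(c) Every measure on $s$-colored boron trees is realizable if $6 \ne 0$ in $k$. The same holds for any finite join of the classes in (a), (b), and (c).

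(d) In positive characteristic, every measure for the group attached to any of these classes is realizable. This includes characteristics~2 and~3. It remains true if circular orders are allowed as factors, although $\AUT(m)$ can then fail for all $m$.

\subsection{Idea of proof}

If an orbit $O$ has measure zero then the object $\cC(O)$ is negligible, and semi-simplification destroys it. We therefore first enlarge $\Perm(G,\mu)$, keeping the objects and adding morphisms. There are three steps.

\textit{Step 1.} We adjoin formal integrals over $I^n$ of matrices on $\Omega$ that depend on $n$ parameters in $f(I)$. Variables in $\Omega$ are integrated using $\mu$, and variables in $I$ using the measure of the model. Every orbit $O$ now supports a function with non-zero integral, so no non-zero morphism of $\Perm(G,\mu)$ is negligible.

\textit{Step 2.} The new Hom spaces are infinite dimensional, as $n$ is arbitrary. However, distality says that a matrix is a sum of pieces, each of which interacts with boundedly many parameters. The other parameters can be integrated out. So the Hom spaces are finite dimensional modulo negligible morphisms.

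\textit{Step 3.} We prove that $\tr(u^p) \equiv \tr(u)^p$ modulo suitable primes $p$. It follows that nilpotent endomorphisms have trace zero, and hence that the quotient by negligible morphisms is semi-simple.

\subsection{Relation to other work}

The general existence theorem for pre-Tannakian categories in this setting is \cite[Theorem~13.2]{HS}, which assumes that $\mu$ is quasi-regular. The closest work beyond that case is by Coulembier and Snowden \cite{CS}, who treat the second measure on total orders. For that measure they obtain much more than we do, including a fully faithful embedding. Can and R\"ud \cite{CR} obtain semi-simple categories from measures on trees by passing to subclasses on which the measure is regular. The idea of realizing a degenerate category inside a semi-simple one with a different parameter goes back to Deligne \cite{Del}; see also \cite{CO}.

Several of our tools are borrowed. Forming a category from an evaluation of closed diagrams is the ``universal construction,'' as in \cite{KOK}. The semi-simplicity argument is that of Jannsen \cite{Jan}, and the use of $p$th powers to control traces comes from \cite{HS}. Step~2 is a categorical version of the way minimal marked structures are used in \cite{NS}. Functions satisfying Definition~\ref{defn:cover}(a) are the canonical functions of Bodirsky and Pinsker \cite{BP}.

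Our results have two limitations. First, we do not know if every distal class with bounded automorphism groups has a model, so Theorem~\ref{mainthm} does not settle the problem for all such classes. Second, our functors are faithful but generally not full. This cannot be avoided with a semi-simple target: if the functor is full then each map $\cC(O) \to \bone$ splits in $\Perm(G,\mu)$, which forces $\mu$ to be regular.

\subsection{Outline}

Weight systems are introduced in \S \ref{s:weight}. Theorems~\ref{mainthm} and~\ref{allthm} are proved in \S \ref{s:main}, and Theorem~\ref{modelthm} in \S \ref{s:models}.

\subsection{Notation}

The following is used throughout:
\begin{description}[align=right,labelwidth=2.25cm,leftmargin=!,font=\normalfont]
\item[$G(A)$] the pointwise stabilizer of a finite subset $A$ of $\Omega$
\item[$R$, $k$] a commutative ring and a field
\item[$\cO(X)$] the ring of $G$-invariant functions $X \to R$
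\item[$W$, $\eps$] a weight system and its total integral (\S \ref{ss:weight})
\item[$\AUT(m)$] the bound on automorphism groups (\S \ref{ss:results})
\item[$\CYC(p)$] the cyclic congruence condition (\S \ref{ss:cyc})
\end{description}
Tensor categories are additive, linear, and symmetric monoidal, and tensor functors preserve this structure. A tensor category over $k$ is \defn{pre-Tannakian} if it is rigid and abelian, objects have finite length, Hom spaces are finite dimensional, and $\End(\bone)=k$.

\section{Weight systems} \label{s:weight}

\subsection{Overview}

After recalling the background we need, we isolate the properties of a model that enter the proof. We then establish the congruences used to control traces.

\subsection{Measures} \label{ss:meas}

We follow the conventions of \cite{NS}. In particular, a Fra\"iss\'e class has finitely many structures of each size, so $G$ is oligomorphic. We consider two cases.
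\begin{itemize}
\item For a \defn{measure on $\fF$}, the term ``$G$-set'' means a finite disjoint union of $G$-orbits on powers of $\Omega$. This is the stabilizer class $\sE(\Omega)$ of \cite[\S 2.4, \S 4.6]{NS}.
\item For a \defn{measure for $G$}, it means any set on which $G$ acts with open stabilizers and finitely many orbits.
\end{itemize}
In both cases, every transitive $G$-set is a quotient of an orbit on a power of $\Omega$.

An $R$-valued measure $\mu$ gives a push-forward $\cO(Y) \to \cO(X)$ for each map $Y \to X$ of $G$-sets, by integration over the fibers \cite[\S 4]{HS}. Push-forward is $\cO(X)$-linear, and compatible with composition and base change. On a finite fiber it is ordinary summation. For a projection $B \times X \to B$ we write it as $\phi \mapsto \int_X \phi(b,x)\,dx$.

The category $\Perm(G,\mu)$ has an object $\cC(X)$ for each $G$-set $X$ \cite[\S 8]{HS}. A morphism $\cC(X) \to \cC(Y)$ is a ``matrix'' $\phi \in \cO(Y \times X)$, and composition is given by
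\begin{displaymath}
(\psi \phi)(z,x) = \int_Y \psi(z,y) \phi(y,x)\,dy.
\end{displaymath}
Direct sums and tensor products come from disjoint unions and products of $G$-sets. Each object is self-dual, and $\tr(\phi)=\int_X \phi(x,x)\,dx$.

\subsection{Distality}

The class $\fF$ is \defn{distal} if there is an integer $r$ with the following property: for any finite $A \subset \Omega$ and $x \in \Omega$, there is $B \subset A$ with $\# B \le r$ and $G(B)x=G(A)x$. The notion is due to Simon \cite{Sim}. It is equivalent to having finitely many minimal marked structures \cite[\S 4.5]{NS}. We use it in the following form.

\begin{proposition} \label{prop:distal}
Suppose $\fF$ is distal, and let $Z$ be a $G$-set. There is an integer $N$ such that, for every finite set $S$, the module $\cO(\Omega^S \times Z)$ is spanned by the functions
\begin{displaymath}
(a,z) \mapsto \chi(a) \, \phi(a|_T, z),
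\end{displaymath}
where $T \subset S$ has at most $N$ elements, $\chi \in \cO(\Omega^S)$, and $\phi \in \cO(\Omega^T \times Z)$.
\end{proposition}

\begin{proof}
Let $A \subset \Omega$ be finite and let $x \in \Omega^d$. Put $A_i=A \cup \{x_1, \ldots, x_{i-1}\}$, and choose $B_i \subset A_i$ of size at most $r$ with $G(B_i)x_i=G(A_i)x_i$. Let $B$ be the intersection of $A$ with $B_1 \cup \cdots \cup B_d$. We claim that $G(B)x=G(A)x$. Indeed, if $\sigma \in G(B)$ fixes $x_1, \ldots, x_{i-1}$ then it fixes $B_i$, so after composing with an element of $G(A_i)$ it also fixes $x_i$. The claim follows by induction on $i$.

Choose $d$ so that each orbit of $Z$ is a quotient of an orbit on $\Omega^e$ for some $e \le d$, and put $N=rd$. Given $(a,z) \in \Omega^S \times Z$, the claim provides $T \subset S$ of size at most $N$ such that the stabilizers of $a$ and $a|_T$ have the same orbit through $z$. The indicator function of the orbit of $(a,z)$ is then the product of those of the orbits of $a$ and of $(a|_T,z)$.
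\end{proof}

\subsection{Weight systems} \label{ss:weight}

One should think of $W_S$ below as a space of functions on $I^S$ that we know how to integrate.

\begin{definition} \label{defn:weight}
A \defn{weight system} for $\fF$ over $R$ assigns to each finite set $S$ an $\cO(\Omega^S)$-module $W_S$, finitely generated over $R$, with $W_{\varnothing}=R$. It comes with $R$-linear maps
\begin{displaymath}
W_S \otimes W_U \to W_{S \sqcup U}, \qquad \int_{S \setminus T} \colon W_S \to W_T \quad (T \subset S).
\end{displaymath}
All of this is natural with respect to bijections of finite sets. We write $\eps$ for the maps $\int_S \colon W_S \to R$, and we require:
\begin{enumerate}[(a)]
\item The product is associative and commutative, with unit $1 \in W_{\varnothing}$. Moreover, $(\chi g)(\chi' h)=(\chi \otimes \chi')(gh)$ for $g \in W_S$, $h \in W_U$, $\chi \in \cO(\Omega^S)$, and $\chi' \in \cO(\Omega^U)$.
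\item The maps $\int_{S \setminus T}$ are transitive and $\cO(\Omega^T)$-linear, and $\int_{S \setminus T}(gh)=(\int_{S \setminus T} g)h$ for $g \in W_S$ and $h \in W_U$.
\item For each orbit $O$ on $\Omega^S$ there is $g \in W_S$ such that $\eps(1_O g)$ is a unit of $R$.
\end{enumerate}
\end{definition}

It follows from (b) that $\eps(gh)=\eps(g)\eps(h)$. Weight systems can be base changed along any homomorphism $R \to R'$. They have two sources.

\begin{proposition} \label{prop:model}
A model of $\fF$ over $R$ gives a weight system over $R$.
\end{proposition}

\begin{proof}
Let $\nu$ be the regular measure on $\fE$, and let $W_S$ be the module of $\Gamma$-invariant functions $I^S \to R$. By Definition~\ref{defn:cover}(a), the pull-back along $f$ of an element of $\cO(\Omega^S)$ lies in $W_S$; this defines the module structure. Use the external product of functions, and integration with respect to $\nu$. Axioms (a) and (b) are the usual properties of integration. For (c), Definition~\ref{defn:cover}(b) gives an orbit $O'$ on $I^S$ mapping into $O$. Then $\eps(1_O 1_{O'})=\nu(O')$ is a unit.
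\end{proof}

\begin{proposition} \label{prop:real}
If some $k$-valued measure on $\fF$ is realizable then $\fF$ has a weight system over $k$.
\end{proposition}

\begin{proof}
Let $\Psi \colon \Perm(G,\mu) \to \cT$ be a faithful tensor functor, with $\cT$ semi-simple pre-Tannakian. Put $W_S=\Hom_{\cT}(\bone, \Psi(\cC(\Omega^S)))$. The product is the tensor product of morphisms. A function $\chi \in \cO(\Omega^S)$ acts through the corresponding diagonal matrix, and $\int_{S \setminus T}$ is induced by the integration map $\cC(\Omega^S) \to \cC(\Omega^T)$. Axioms (a) and (b) follow by applying $\Psi$ to identities in $\Perm(G,\mu)$. For (c), the matrix $1_O$ is a non-zero morphism $\cC(\Omega^S) \to \bone$. Its image under $\Psi$ is non-zero, and therefore has a section $g$, as $\cT$ is semi-simple and $\bone$ is simple. We have $\eps(1_O g)=1$.
\end{proof}

\subsection{Cyclic congruences} \label{ss:cyc}

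Let $p$ be a prime. Call a function of $(x_1, \ldots, x_p) \in X^p$ \defn{cyclic} if it is invariant under cyclic rotation of the $x_i$ and vanishes when they are all equal. For $g \in W_S$, let $g^p$ be the product of $p$ copies of $g$; it is a rotation invariant element of $W_{S \times \{1,\ldots,p\}}$. We consider the following condition on an $R$-valued measure $\mu$ and a weight system $W$ over $R$.
\begin{description}[align=right,labelwidth=1.75cm,leftmargin=!,font=\normalfont]
\item[$\CYC(p)$] Both of the following hold:
\begin{enumerate}[(i)]
\item If $B$ and $X$ are $G$-sets and $F \in \cO(B \times X^p)$ is cyclic in the $X^p$ variables, then $\int_{X^p} F(b,x)\,dx \in pR$ for all $b \in B$.
\item If $g \in W_S$ and $F \in \cO((\Omega^S)^p)$ is cyclic, then $\eps(F g^p) \in pR$.
\end{enumerate}
\end{description}

\begin{proposition} \label{prop:cyc}
The condition $\CYC(p)$ holds in each of the following cases:
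\begin{enumerate}[(a)]
\item $\mu$ is a measure on $\fF$, and $\AUT(m)$ holds for some $m$ prime to $p$.
\item $\mu$ is a measure for $G$, and $W$ comes from an ordered model.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $c$ denote the rotation of $X^p$, and let $\Delta \subset X^p$ be the diagonal.

(a) We claim that $c$ stabilizes no $G$-orbit on $X^p \setminus \Delta$. Suppose $\sigma x=cx$ with $\sigma \in G$ and $x \in X^p$. Each $x_i$ is a tuple of elements of $\Omega$; let $A$ be the set of all their entries. Then $\sigma$ induces an automorphism of the structure $A$, whose order $j$ is prime to $p$. Thus $c^jx=\sigma^jx=x$, and so $x \in \Delta$. This proves the claim.

It follows that there is a $G$-stable set $D$ such that $X^p \setminus \Delta$ is the disjoint union of $D, cD, \ldots, c^{p-1}D$. A cyclic function $F$ is the sum of the $p$ rotations of $1_D F$. These rotations all have the same integral, which gives (i). Taking $X=\Omega^S$ and using the rotation invariance of $g^p$, we get $\eps(Fg^p)=p\,\eps(1_D F g^p)$, which gives (ii).

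(b) Put $Z=X^p \setminus \Delta$. The quotient $Z/\langle c \rangle$ is a $G$-set, and the map $q \colon B \times Z \to B \times Z/\langle c \rangle$ is $p$-to-1. A cyclic function $F$ is supported on $B \times Z$ and has the form $q^*F'$ there. Since $q_*q^*F'=pF'$, we obtain (i).

For (ii), note that $\Gamma$ preserves a total order on $I$, and hence on $Y=I^S$ and on $Y^p$, using lexicographic orders. The non-diagonal points of $Y^p$ that are least among their rotations form a $\Gamma$-stable fundamental domain for $c$ on the complement of the diagonal. Now $\eps(Fg^p)$ is the integral of a cyclic function on $Y^p$, so it is $p$ times the integral over this domain.
\end{proof}

\section{The main results} \label{s:main}

\subsection{Overview}

We attach a tensor category $\cD$ to a measure $\mu$ and a weight system $W$, both over $R$. We then show that, over a field, its quotient by negligible morphisms realizes $\mu$.

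\subsection{The category} \label{ss:cat}

The objects of $\cD$ are the $G$-sets. We put
\begin{displaymath}
\Hom_{\cD}(X,Y) = \bigoplus_{n \ge 0} \big( W_{\{1,\ldots,n\}} \otimes_R \cO(\Omega^n \times Y \times X) \big)_{\fS_n},
\end{displaymath}
where the subscript denotes coinvariants. Thus, for any finite set $S$, elements $g \in W_S$ and $\phi \in \cO(\Omega^S \times Y \times X)$ define a morphism $[g,\phi]$, and these morphisms span. We view $\phi$ as a family of matrices $\phi_a$ indexed by $a \in \Omega^S$. Informally, $[g,\phi]$ is the integral of this family against $g$.

Given also $h \in W_U$ and a family $\psi_b$ indexed by $b \in \Omega^U$, we define
\begin{displaymath}
[h,\psi] \circ [g,\phi] = [gh, \ (a,b) \mapsto \psi_b \phi_a], \qquad
[h,\psi] \otimes [g,\phi] = [gh, \ (a,b) \mapsto \psi_b \otimes \phi_a].
\end{displaymath}
The matrix product here is formed using $\mu$. Equivalently, $\phi$ is a morphism $\cC(\Omega^S) \otimes \cC(X) \to \cC(Y)$ in $\Perm(G,\mu)$, and, up to reordering tensor factors, the two families above are $\psi \circ (1 \otimes \phi)$ and $\psi \otimes \phi$. The axioms of a symmetric monoidal category therefore follow from those for $\Perm(G,\mu)$, together with the associativity and commutativity of $W$.

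The summand $n=0$ gives a tensor functor
\begin{displaymath}
\Perm(G,\mu) \to \cD
\end{displaymath}
that is bijective on objects. So $\cD$ is additive and rigid. The trace of an endomorphism $[g,\phi]$ is $[g, \ a \mapsto \tr(\phi_a)]$.

The ring $\End_{\cD}(\bone)$ is spanned by the elements $[g,\chi]$ with $\chi \in \cO(\Omega^S)$. By Definition~\ref{defn:weight}(a,b), the rule $[g,\chi] \mapsto \eps(\chi g)$ is an $R$-algebra homomorphism $\End_{\cD}(\bone) \to R$. Let $\tau$ be the composition of the trace with this homomorphism. Explicitly, for $\phi \in \cO(\Omega^S \times Y \times X)$ and $\psi \in \cO(\Omega^U \times X \times Y)$, we have
\begin{equation} \label{eq:pair}
\tau([h,\psi] \circ [g,\phi]) = \eps(\theta \cdot gh), \qquad \text{where } \theta(a,b)=\tr(\psi_b \phi_a).
\end{equation}

A morphism $u \colon X \to Y$ is \defn{negligible} if $\tau(vu)=0$ for all $v \colon Y \to X$. Since $\tau(vu)=\tau(uv)$, negligible morphisms form a two-sided ideal. It is a tensor ideal, because $\tr(v \circ (u \otimes w))=\tr(v'u)$, where $v'$ is a partial trace of $v \circ (1 \otimes w)$. Let $\overline{\cD}$ be the quotient category. It is a rigid tensor category. If $u \in \End_{\cD}(\bone)$ then $u-\tau(u)$ is negligible, so $\End_{\overline{\cD}}(\bone)=R$ and the trace in $\overline{\cD}$ is $\tau$.

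\subsection{Faithfulness}

The next result is where Definition~\ref{defn:weight}(c) is used.

\begin{proposition} \label{prop:faithful}
The functor $\Perm(G,\mu) \to \overline{\cD}$ is faithful.
\end{proposition}

\begin{proof}
Let $\phi \in \cO(Y \times X)$ take the value $\alpha \ne 0$ on some orbit. Choose an orbit $O$ on some $\Omega^U$ and a $G$-map $\pi \colon O \to Y \times X$ onto this orbit. Define $\psi_b(x,y)$ to be~1 if $b \in O$ and $\pi(b)=(y,x)$, and~0 otherwise. For $b \in O$ the matrix $\psi_b$ is supported at one point, and so $\tr(\psi_b \phi)=\alpha \cdot 1_O(b)$ for all $b$. Choose $h \in W_U$ with $\eps(1_O h)$ a unit. By \eqref{eq:pair}, we have $\tau([h,\psi] \circ \phi)=\alpha \, \eps(1_O h) \ne 0$. Hence $\phi$ is not negligible.
\end{proof}

\subsection{Finiteness}

We first show that a parameter can be integrated out if it does not interact with the matrix variables.

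\begin{lemma} \label{lem:integrate}
Let $T \subset S$, $g \in W_S$, $\chi \in \cO(\Omega^S)$, and $\phi \in \cO(\Omega^T \times Y \times X)$. Define $\phi'_a=\chi(a)\,\phi_{a|_T}$ for $a \in \Omega^S$, and put $g'=\int_{S \setminus T} \chi g$. Then $[g,\phi']=[g',\phi]$ in $\overline{\cD}$.
\end{lemma}

\begin{proof}
Let $[h,\psi] \colon Y \to X$ be given, with $h \in W_U$. Define $\theta \in \cO(\Omega^{T \sqcup U})$ by $\theta(a,b)=\tr(\psi_b \phi_a)$. Since integration is compatible with base change, $\tr(\psi_b \phi'_a)=\chi(a)\,\theta(a|_T,b)$. We thus have
\begin{displaymath}
\tau([h,\psi] \circ [g,\phi']) = \eps\big(\theta \cdot (\chi g)h\big) = \eps(\theta \cdot g'h) = \tau([h,\psi] \circ [g',\phi]).
\end{displaymath}
The first equality is \eqref{eq:pair} combined with Definition~\ref{defn:weight}(a). For the second, we integrate over $S \setminus T$ first and apply Definition~\ref{defn:weight}(b). The third is \eqref{eq:pair} again.
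\end{proof}

\begin{proposition} \label{prop:finite}
If $\fF$ is distal then the Hom spaces of $\overline{\cD}$ are finitely generated $R$-modules.
\end{proposition}

\begin{proof}
Let $N$ be the integer that Proposition~\ref{prop:distal} attaches to $Y \times X$. That proposition and Lemma~\ref{lem:integrate} show that $\Hom_{\overline{\cD}}(X,Y)$ is spanned by the summands with $n \le N$. Each of these is finitely generated, since $W_S$ is and $G$ is oligomorphic.
\end{proof}

\subsection{Traces}

The following congruence is what leads to semi-simplicity.

\begin{proposition} \label{prop:frob}
Suppose $\CYC(p)$ holds. Then $\tau(u^p) \equiv \tau(u)^p \pmod{pR}$ for every endomorphism $u$ in $\cD$.
\end{proposition}

\begin{proof}
Both sides are additive in $u$ modulo $p$. For the left side, this is because the mixed words in the expansion of $(u+v)^p$ fall into rotation classes of size $p$, on which $\tau$ is constant. We may therefore assume $u=[g,\phi]$, with $g \in W_S$ and $\phi \in \cO(\Omega^S \times X \times X)$. Then $\tau(u^p)-\tau(u)^p=\eps(Fg^p)$, where
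\begin{displaymath}
F(a_1, \ldots, a_p) = \tr(\phi_{a_1} \cdots \phi_{a_p}) - \tr(\phi_{a_1}) \cdots \tr(\phi_{a_p}).
\end{displaymath}
This function is rotation invariant. On the diagonal we have
\begin{displaymath}
F(a, \ldots, a) = \int_{X^p} \Big( \prod_{i \in \bZ/p} \phi_a(x_i,x_{i+1}) - \prod_{i \in \bZ/p} \phi_a(x_i,x_i) \Big)\,dx.
\end{displaymath}
The integrand is cyclic, so this value lies in $pR$ by part (i) of $\CYC(p)$. Hence $F=F'+pF''$, where $F'$ and $F''$ are $G$-invariant and $F'$ is cyclic. Part (ii) now gives $\eps(Fg^p) \in pR$.
\end{proof}

\subsection{The main theorem}

We can now state the general form of our result.

\begin{theorem} \label{mainthm1}
Let $\fF$ be distal, let $W$ be a weight system over $R$, let $R \to k$ be a homomorphism to a field, and let $\mu$ be a $k$-valued measure. Assume one of the following:
\begin{enumerate}[(a)]
\item $k$ has characteristic $p>0$, and $\CYC(p)$ holds for $\mu$ and $W \otimes k$.
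\item $k$ has characteristic~0, $R$ is a finitely generated ring, $\mu$ is a measure on $\fF$, and $\AUT(m)$ holds for some $m$.
\end{enumerate}
Form $\overline{\cD}$ from $\mu$ and $W \otimes k$, and let $\cT$ be its Karoubi envelope. Then $\cT$ is a semi-simple pre-Tannakian category, and $\Perm(G,\mu) \to \cT$ is faithful.
\end{theorem}

\begin{proof}
Let $u$ be an endomorphism in $\cD$ whose image in $\overline{\cD}$ is nilpotent, so that $\tau(u^n)=0$ for all large $n$. We claim that $\tau(u)=0$. In case (a), Proposition~\ref{prop:frob} gives $\tau(u)^{p^e}=\tau(u^{p^e})=0$ for large $e$.

Consider case (b). Since $\fF$ is distal, the values of $\mu$ lie in a finitely generated subring of $k$ \cite[\S 4.7]{NS}. So there is a finitely generated subring $R' \subset k$ that contains these values, the image of $R$, and $1/m$, and over which $u$ is defined. Let $\mathfrak{p}$ be a maximal ideal of $R'$. Its residue field is finite, of some characteristic $p \nmid m$. Applying Propositions~\ref{prop:cyc}(a) and~\ref{prop:frob} over $R'$, we find
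\begin{displaymath}
\tau(u)^{p^e} \equiv \tau(u^{p^e}) = 0 \pmod{\mathfrak{p}}
\end{displaymath}
for large $e$. Thus $\tau(u)$ lies in every maximal ideal of $R'$. A finitely generated domain has zero Jacobson radical, and the claim follows.

By Proposition~\ref{prop:finite}, the algebra $\End_{\overline{\cD}}(X)$ is finite dimensional. If $u$ is in its radical then $vu$ is nilpotent for every $v$, so $\tau(vu)=0$ for every $v$, and so $u=0$. This algebra is therefore semi-simple, and hence so is the endomorphism algebra of every object of $\cT$. A Karoubian $k$-linear category whose endomorphism algebras are all finite dimensional and semi-simple is a semi-simple abelian category \cite[Lemma~2]{Jan}. We saw in \S \ref{ss:cat} that $\cT$ is rigid with $\End(\bone)=k$, so it is pre-Tannakian. Faithfulness is Proposition~\ref{prop:faithful}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
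The model gives a weight system over $\bZ[1/m]$ or $\bZ$ by Proposition~\ref{prop:model}. If $k$ has characteristic $p>0$ then $\CYC(p)$ holds by the corresponding part of Proposition~\ref{prop:cyc}, and Theorem~\ref{mainthm1}(a) applies. If $k$ has characteristic~0 then Theorem~\ref{mainthm1}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{allthm}]
A realizable measure gives a weight system by Proposition~\ref{prop:real}. Conversely, given a weight system, every measure is realizable by Proposition~\ref{prop:cyc}(a) and Theorem~\ref{mainthm1}(a).
\end{proof}

\begin{corollary}
Suppose $\fF$ is distal, satisfies $\AUT(m)$, and has a regular complex measure. Then every measure on $\fF$, over any field in which $m$ is invertible, is realizable.
\end{corollary}

\begin{proof}
The values of the regular measure are units of $\bZ[1/m]$ by \cite[\S 3.4]{NS}. So $\fF$ is a model of itself over $\bZ[1/m]$.
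\end{proof}

\section{Models} \label{s:models}

\subsection{Overview}

All the models in Theorem~\ref{modelthm} come from a single class, that of planar trees. To find a regular measure on it, we use the following result. A class is \defn{odd} if the number of amalgamations of any two of its members over a common substructure is odd.

\begin{theorem}[{\cite[\S 3.5]{NS}}] \label{thm:odd}
An odd distal class satisfying $\AUT(1)$ has a regular $\bZ$-valued measure.
\end{theorem}

\subsection{Planar trees}

A \defn{planar tree} is a finite rooted tree in which each internal node has at least two children, together with a total order on the children of each node. We regard it as a relational structure on its set of leaves, by recording the left-to-right order and the shape spanned by each triple. A subset of the leaves then carries the structure of the tree it spans. Let $\fP$ be the class of these structures, together with the empty one.

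\begin{proposition} \label{prop:planar}
The class $\fP$ is an odd distal Fra\"iss\'e class with strong amalgamation. It has a regular $\bZ$-valued measure.
\end{proposition}

\begin{proof}
Let $X$ be a non-empty planar tree, and add an edge above its root. A one-point extension of $X$ is specified by the \defn{site} of the new leaf. This is either an edge together with a side (left or right), or an internal node together with a gap among its children (including the two outer gaps).

Consider two one-point extensions $X \cup x$ and $X \cup y$. Suppose first that they are isomorphic over $X$, as is always the case if $X$ is empty. Exactly one amalgamation identifies $x$ with $y$. Interchanging $x$ and $y$ matches the amalgamations with $x<y$ and those with $y<x$, and there is at least one of each. So the total is odd. Now suppose the sites differ. If they are the two sides of one edge then there are three amalgamations: $x$ is attached above $y$, below $y$, or at the same node. In all other cases there is exactly one.

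In general, write $n(Y,Z/X)$ for the number of amalgamations. For $X \subset X' \subset Y$ we have
\begin{displaymath}
n(Y,Z/X) = \sum_V n(Y,V/X'),
\end{displaymath}
where $V$ runs over the amalgamations of $X'$ and $Z$ over $X$. Applying this first to $Y$ and then to $Z$ reduces oddness to the case of one-point extensions. The same induction gives strong amalgamation.

For distality, we show that each site is determined by at most three leaves of $X$. For an edge, take leaves whose span contains its endpoints as vertices. For an inner gap at a node, take one leaf below each of the two adjacent children. For an outer gap, take one leaf below the adjacent child and one below another child. In each case, a leaf with the correct type over the chosen leaves has the given site over $X$. Finally, $\AUT(1)$ holds since the structures are ordered, so Theorem~\ref{thm:odd} applies.
\end{proof}

Let $\fB \subset \fP$ be the class of planar binary trees. The \defn{comb} on a totally ordered set $x_1<\cdots<x_n$ is the binary tree $x_1(x_2(\cdots x_n))$. Replacing each node of a planar tree by the comb on its children gives a binary tree. This operation commutes with restriction to subsets of leaves, and fixes binary trees. In particular, $\fB$ inherits strong amalgamation from $\fP$.

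\subsection{Joins}

Let $\fL$ be the class of total orders and $\fC_s$ the class of $s$-colored sets. A join of Fra\"iss\'e classes with strong amalgamation is again such a class \cite[\S 3.9]{Cam}.

\begin{proposition} \label{prop:join}
Any finite join $\fF_1 \ast \cdots \ast \fF_d$, with each $\fF_i$ equal to one of $\fL$, $\fC_s$, $\fP$, or $\fB$, is covered by $\fP$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the limit of $\fP$ and let $\Gamma$ be its automorphism group. For each $i$, there is a $\Gamma$-set $I_i$ with an invariant structure whose finite substructures are exactly the members of $\fF_i$. For $\fP$ and $\fL$, take $\Lambda$ with its tree structure or its order. For $\fB$, take $\Lambda$ with each node replaced by a comb. For $\fC_s$, take $s$ copies of $\Lambda$, one of each color.

Let $I=I_1 \times \cdots \times I_d$, and fix a $\Gamma$-invariant total order on $I$. Let $Y \subset I$ be finite, and let $Y_i$ be its image in $I_i$. Give $Y$ an $\fF_i$-structure by replacing each point of $Y_i$ with its fiber in $Y$. The fiber is inserted as an interval in the case of $\fL$, as a set of one color in the case of $\fC_s$, and as a comb grafted at the leaf in the case of $\fP$ or $\fB$. These structures are compatible with restriction and with the action of $\Gamma$. So $I$ is a countable structure whose finite substructures lie in the join, and there is an embedding $f$ of $I$ into the limit of the join.

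Tuples in one $\Gamma$-orbit are isomorphic, so Definition~\ref{defn:cover}(a) holds by homogeneity. Given a member $X$ of the join, choose an embedding $X \to I_i$ of $\fF_i$-structures for each $i$. The resulting map $X \to I$ is an embedding, as each projection is injective on its image. This gives Definition~\ref{defn:cover}(b).
\end{proof}

\begin{lemma} \label{lem:trans}
If $\fE'$ covers $\fE$ and $\fE$ covers $\fF$ then $\fE'$ covers $\fF$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the limit of $\fE$, and let $f' \colon I' \to \Lambda$ and $f \colon I \to \Omega$ be the two covers. Write $I=\bigsqcup_j O_j$, where $O_j$ is an orbit on $\Lambda^{d_j}$. The inverse image of $O_j$ in $(I')^{d_j}$ is a union of orbits, by Definition~\ref{defn:cover}(a). Let $J$ be the disjoint union of these inverse images, and consider the composition $J \to I \to \Omega$. It satisfies (a) since $f$ and $f'$ do. For (b), first lift a given orbit on $\Omega^n$ to a point of $I^n$ using $f$. Then use $f'$ to lift a conjugate of the tuple formed by all its entries in $\Lambda$.
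\end{proof}

\begin{proof}[Proof of Theorem~\ref{modelthm}]
By Proposition~\ref{prop:join} and Lemma~\ref{lem:trans}, the class $\fF$ is covered by $\fP$. This class is ordered, and has a regular $\bZ$-valued measure by Proposition~\ref{prop:planar}.
\end{proof}

\subsection{Examples} \label{ss:ex-details}

We finish by justifying the statements in \S \ref{ss:ex}. The numbers of measures quoted there are taken from \cite[\S 1.3]{NS}. We use that, for classes with strong amalgamation, distality is preserved by joins and by adding colors, and that a join satisfies $\AUT(m)$ if one of its factors does \cite[\S 4.9]{NS}.

(a,b) These classes are $\fL \ast \cdots \ast \fL$ and $\fL \ast \fC_s$. They are distal and satisfy $\AUT(1)$, so Theorems~\ref{modelthm} and~\ref{mainthm}(a) apply with $m=1$.

(c) Boron trees are unrooted trees whose internal nodes have valence three. They form a distal class satisfying $\AUT(6)$ \cite[\S 4.10]{NS}. Forgetting the root and the order turns a planar binary tree into a boron tree, compatibly with restriction, and every boron tree arises this way. So a join with boron trees among its factors is covered by the same join with $\fB$ in their place. Theorems~\ref{modelthm} and~\ref{mainthm}(a) apply with $m=6$.

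(d) Circular orders form a distal class with strong amalgamation, and they are obtained from total orders by forgetting structure. So any join involving them is distal and covered as in (c). Theorems~\ref{modelthm} and~\ref{mainthm}(b) apply.

\begin{thebibliography}{KOK}

\bibitem[BP]{BP} M.~Bodirsky, M.~Pinsker. Canonical functions: a proof via topological dynamics. \textit{Contrib. Discrete Math.} \textbf{16} (2021).

\bibitem[Cam]{Cam} P.~J.~Cameron. \textit{Oligomorphic permutation groups.} London Math. Soc. Lecture Note Ser. 152, Cambridge University Press, 1990.

\bibitem[CO]{CO} J.~Comes, V.~Ostrik. On Deligne's category $\underline{\mathrm{Rep}}^{ab}(S_d)$. \textit{Algebra Number Theory} \textbf{8} (2014).

\bibitem[CR]{CR} T.~Can, T.~R\"ud. Measures on Cameron's treelike classes and applications to tensor categories. arXiv:2603.03690.

\bibitem[CS]{CS} K.~Coulembier, A.~Snowden. The second Delannoy category. arXiv:2601.15574.

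\bibitem[Del]{Del} P.~Deligne. La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel. In \textit{Algebraic groups and homogeneous spaces}, Tata Inst. Fund. Res., 2007.

\bibitem[HS]{HS} N.~Harman, A.~Snowden. Oligomorphic groups and tensor categories. arXiv:2204.04526.

\bibitem[Jan]{Jan} U.~Jannsen. Motives, numerical equivalence, and semi-simplicity. \textit{Invent. Math.} \textbf{107} (1992), 447--452.

\bibitem[KOK]{KOK} M.~Khovanov, V.~Ostrik, Y.~Kononov. Two-dimensional topological theories, rational functions and their tensor envelopes. \textit{Selecta Math. (N.S.)} \textbf{28} (2022).

\bibitem[NS]{NS} I.~Nekrasov, A.~Snowden. Upper bounds for measures on distal classes. arXiv preprint, July 2024.

\bibitem[Sim]{Sim} P.~Simon. Distal and non-distal NIP theories. \textit{Ann. Pure Appl. Logic} \textbf{164} (2013), 294--318.

\end{thebibliography}

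\end{document}
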